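\documentclass[a4paper]{elsarticle}
\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty\def\@oddfoot{}\let\@evenfoot\@oddfoot}
\makeatother
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Local Description of Conformal Structures with Totally Lightlike, Holonomy-Invariant Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lischewski, a totally lightlike subspace invariant under conformal holonomy corresponds, locally on an open and dense set, to a metric in the conformal class whose Ricci tensor takes values in a parallel, totally lightlike distribution. We give a short proof which covers all ranks and signatures at once. Tractors define 1-forms on $M\times\R$, a parallel subbundle defines an integrable Pfaffian system, and a level set of a first integral is the graph of the required change of scale. The criterion for a twistor spinor to be locally equivalent to a parallel spinor follows immediately. We also obtain the description of the zero set of a twistor spinor without the curved orbit decomposition.
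\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $(M,g)$ be a pseudo-Riemannian spin manifold of signature $(p,q)$ and dimension $n=p+q\geq 3$, with spinor bundle $S^g$ and Dirac operator $D^g$. A spinor field $\ph$ is a twistor spinor if
\[ \nabla^{S^g}_X\ph=-\tfrac1n\, X\cdot D^g\ph \quad\text{for all } X\in TM. \]
This equation is conformally covariant, and its solutions correspond to the spinors fixed by the lift of the conformal holonomy group $Hol(M,c)\subset O(p+1,q+1)$ of $c=[g]$. The annihilator of a nonzero fixed spinor is a totally lightlike, holonomy-invariant subspace of $\R^{p+1,q+1}$. This leads to a question which makes sense on every conformal manifold: what does a totally lightlike, invariant subspace of dimension $k\geq1$ say about the metrics in $c$?

For $k=1$ the classical answer is that $c$ locally contains a Ricci-flat metric off a singular set (cf.\ \cite{beg,baju}). The case $k=2$ was treated by T.~Leistner \cite{lst} in Lorentzian signature and by T.~Leistner and P.~Nurowski \cite{ln} in any signature. F.~Leitner \cite{nc} dealt with subspaces defined by an invariant decomposable form. The general answer is the main result of A.~Lischewski's article \cite[Propositions 3.1 and 3.2]{li1}, see also \cite[Theorem 1]{li2}. It says that around each point of an open and dense set there are a metric $g$ in the conformal class and a totally lightlike distribution $L$ of rank $k-1$, both defined on a neighborhood $U$, such that
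\begin{align}
L \text{ is } \nabla^g\text{-parallel}\quad\text{and}\quad Ric^g(TU)\subset L. \label{walker}
\end{align}
Conversely, such a pair $(g,L)$ yields a totally lightlike, invariant subspace of dimension $k$ for the conformal holonomy of $U$.

The proofs for general $k$ that we know of are the one in \cite{li1} and its expanded version in \cite{li2}. They quote the cases $k\leq2$ and improve the metric in stages. One constructs $L$ and an auxiliary distribution $L'\subset L$, proves that both are integrable, and finds a first rescaling from adapted coordinates and the Poincar\'e lemma on the leaves. In \cite{li2} this is followed by a computation with second covariant derivatives, a proof that $L^\perp$ is integrable, and a new choice of coordinates, all of which prepare a further rescaling.

In this article the metric is found in a single step (Proposition \ref{normal}). It suffices to arrange that the tractor $(0,0,1)$ lies in the given parallel subbundle of the tractor bundle. To achieve this we attach to a tractor field $(\alpha,Y,\beta)$ the 1-form $e^t(Y^\flat+\beta\,dt)$ on $M\times\R$. One identity shows that the forms coming from the subbundle satisfy the hypothesis of the Frobenius theorem. A level set of a first integral is a graph $t=\sigma$, and $e^{2\sigma}g$ is the desired metric. The distribution $L$ plays no part in the construction. It is read off at the end, together with (\ref{walker}) (Theorem \ref{main}). The proof uses only the defining formulas of the tractor bundle, the Frobenius theorem and the implicit function theorem, and no value of $k$ is treated separately.

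The closest precursor of this argument is \cite[Section 2]{lng}. For a totally lightlike plane field which is parallel for the ambient metric of an odd-dimensional analytic conformal structure, Leistner and Nurowski show there that a distribution on the cone of metrics is integrable, and this distribution is the kernel of our 1-forms. They project it to $M$ and determine the scale from a separate differential equation. Our observation is that a hypersurface made of its leaves already is the metric one is looking for. The relation between tractors and the cone goes back to \cite{cg}. Integrability has also been used to rescale special twistor spinors to parallel ones, see \cite{bl} for Lorentzian signature and \cite[Section 4]{hsstz} for pure spinors in split signature.

Section \ref{s2} collects the standard formulas that we need. Section \ref{s3} contains the proof of the main theorem and its consequence for twistor spinors. In Section \ref{s4} we add a direct proof of the other general result of \cite{li1}, which describes the zero set of a twistor spinor.

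\section{Tractors and twistor spinors}\label{s2}

\subsection{The standard tractor bundle}

Let $(M,c)$ be a smooth conformal manifold of arbitrary signature and dimension $n\geq3$. Its standard tractor bundle $\cT(M)$ carries a bundle metric $\langle\cdot,\cdot\rangle$ and a metric connection $\nabla^{nc}$, which can be described as follows (cf.\ \cite{beg,baju}). Each $g\in c$ identifies tractors with triples $(\alpha,Y,\beta)\in\R\oplus TM\oplus\R$, and
\begin{align}
\langle(\alpha_1,Y_1,\beta_1),(\alpha_2,Y_2,\beta_2)\rangle&=\alpha_1\beta_2+\alpha_2\beta_1+g(Y_1,Y_2), \label{met}\\
\nabla^{nc}_X\begin{pmatrix}\alpha\\ Y\\ \beta\end{pmatrix}&=\begin{pmatrix}X(\alpha)+K^g(X,Y)\\ \nabla^g_XY+\alpha X-\beta K^g(X)\\ X(\beta)-g(X,Y)\end{pmatrix}. \label{con}
\end{align}
Here $K^g=\frac1{n-2}\bigl(\frac{scal^g}{2(n-1)}\,g-Ric^g\bigr)$ is the Schouten tensor, and symmetric tensors are also viewed as endomorphisms by means of $g$. A tractor with components $(\alpha,Y,\beta)$ for $g$ has the components
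\begin{align}
\Bigl(e^{-\sigma}\bigl(\alpha-Y(\sigma)-\tfrac12\beta\,d\sigma(\grad^g\sigma)\bigr),\ \ e^{-\sigma}(Y+\beta\grad^g\sigma),\ \ e^{\sigma}\beta\Bigr) \label{tra}
\end{align}
for $e^{2\sigma}g$. In particular, the condition $\beta\neq0$ does not depend on the metric.

The group $Hol(M,c)$ is the holonomy group of $\nabla^{nc}$. On a connected manifold, parallel transport identifies its totally lightlike, invariant subspaces with the totally lightlike, parallel subbundles of $\cT(M)$. We work with the latter.

\subsection{Spin tractors}\label{spin}

This subsection is needed only for the applications. Let $(M,c)$ be in addition connected, space- and time-oriented and spin. Spinors may be real or complex, and $X\cdot X\cdot\ph=-g(X,X)\ph$. If $\ph$ is a twistor spinor and $\chi:=-\frac1nD^g\ph$, then (cf.\ \cite{bfkg,baju})
\begin{align}
\nabla^{S^g}_X\ph=X\cdot\chi,\qquad \nabla^{S^g}_X\chi=-\tfrac12K^g(X)\cdot\ph. \label{tw}
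\end{align}
Each $g\in c$ identifies the spin tractor bundle $\cS$ with $S^g\oplus S^g$, and the parallel sections $\psi$ of $\cS$ are the pairs $(\ph,\chi)$ which solve (\ref{tw}), see \cite{baju}. The first component of the same $\psi$ for $e^{2\sigma}g$ is $e^{\sigma/2}\ph$, under the usual identification of the spinor bundles. These two twistor spinors are called conformally equivalent. Tractors act on $\cS$ by the Clifford multiplication
\begin{align}
(\alpha,Y,\beta)\cdot(\ph,\chi)=(Y\cdot\ph+2\beta\chi,\ -Y\cdot\chi-\alpha\ph), \label{cl}
\end{align}
which is conformally invariant and parallel, and satisfies $h\cdot h\cdot\psi=-\langle h,h\rangle\psi$. The nonzero constant factors in (\ref{cl}) depend on conventions and do not matter below.

A parallel spin tractor $\psi\neq0$ vanishes nowhere. Hence
\[ \cH_\psi:=\{h\in\cT(M)\mid h\cdot\psi=0\} \]
is totally lightlike. As the kernel of a parallel bundle map, it is a parallel subbundle.

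\section{Geometries with a totally lightlike, parallel tractor distribution}\label{s3}

We use the Frobenius theorem in the following form (cf.\ \cite[Chapter II]{eds}). If $\theta_1,\dots,\theta_k$ are pointwise linearly independent 1-forms and $d\theta_a=\sum_b\omega_{ab}\wedge\theta_b$ for some 1-forms $\omega_{ab}$, then near each point there are functions $f_1,\dots,f_k$ whose differentials have pointwise the same span as the $\theta_a$.

\begin{Proposition}\label{normal}
Let $\cH\subset\cT(M)$ be a totally lightlike, parallel subbundle of rank $k\geq1$. Then
\[ \wM:=\{x\in M\mid \cH_x\text{ contains a tractor with }\beta\neq0\} \]
is open and dense. Each $x\in\wM$ has a neighborhood $U$ with a metric in $c_{|U}$ for which
\begin{align}
\cH_{|U}=\{(0,Y,\beta)\mid Y\in L,\ \beta\in\R\}, \label{nf}
\end{align}
where $L\subset TU$ is a totally lightlike distribution of rank $k-1$.
\end{Proposition}

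\begin{proof}
Fix any $g\in c$.

\medskip\noindent\textit{Step 1: Density.}\\
Clearly $\wM$ is open. Suppose that over some nonempty open set all sections of $\cH$ have the form $h=(\alpha,Y,0)$. As $\nabla^{nc}_Xh$ is again such a section, the last row of (\ref{con}) gives $g(X,Y)=0$ for all $X$. So all these sections have middle component zero. Applied to $\nabla^{nc}_Xh$, this says that $\alpha X=0$ for all $X$. Thus $h=0$, which contradicts $k\geq1$.

\medskip\noindent\textit{Step 2: A Pfaffian system.}\\
Let $W\subset\wM$ be a neighborhood of $x$ with coordinates $x^1,\dots,x^n$ and a frame $h_1,\dots,h_k$ of $\cH$. For a tractor field $h=(\alpha,Y,\beta)$ on $W$ we put
\[ \theta_h:=e^t\,(Y^\flat+\beta\,dt)\in\Omega^1(W\times\R), \]
where $Y^\flat=g(Y,\cdot)$ and $t$ is the coordinate on $\R$. This is $C^\infty(W)$-linear in $h$. By (\ref{con}),
\[ \theta_{\nabla^{nc}_{\partial_i}h}=e^t\Bigl(\nabla^g_{\partial_i}Y^\flat+(\alpha g-\beta K^g)(\partial_i,\cdot)+(d\beta-Y^\flat)(\partial_i)\,dt\Bigr). \]
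We wedge with $dx^i$ and sum over $i$. The first term gives $dY^\flat$ because $\nabla^g$ is torsion-free, and the second drops out because $\alpha g-\beta K^g$ is symmetric. Therefore
\begin{align}
\sum_i dx^i\wedge\theta_{\nabla^{nc}_{\partial_i}h}=e^t\bigl(dY^\flat+(d\beta-Y^\flat)\wedge dt\bigr)=d\theta_h. \label{key}
\end{align}
Since $\cH$ is parallel, (\ref{key}) shows that $d\theta_{h_a}=\sum_b\omega_{ab}\wedge\theta_{h_b}$, where $\nabla^{nc}h_a=\sum_b\omega_{ab}\otimes h_b$.

The forms $\theta_{h_a}$ are pointwise independent. Indeed, an element of $\cH_y$ whose form vanishes at $(y,t)$ equals $(\alpha,0,0)$. It is orthogonal to an element of $\cH_y$ with $\beta\neq0$, so $\alpha=0$. The Frobenius theorem now gives functions $f_1,\dots,f_k$ near $(x,0)$ whose differentials have the same span as the $\theta_{h_a}$.

\medskip\noindent\textit{Step 3: The metric.}\\
As $x\in\wM$, some $\theta_{h_a}(\partial_t)$ is nonzero at $(x,0)$. So one of the $f_a$, call it $f$, satisfies $\partial_tf\neq0$ near $(x,0)$. By the implicit function theorem, the level set of $f$ through $(x,0)$ is locally the graph $t=\sigma(y)$ of a smooth function $\sigma$ on a neighborhood $U$ of $x$. Along this graph
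\[ df=\partial_tf\cdot(dt-d\sigma), \]
so $dt-d\sigma$ lies in the span of the $\theta_{h_a}$ there. This means that for each $y\in U$ the space $\cH_y$ contains a tractor $(\alpha,-\grad^g\sigma,1)$.

We pass to the metric $e^{2\sigma}g$. By (\ref{tra}) this tractor becomes $(\widetilde\alpha,0,e^\sigma)$, and $\widetilde\alpha=0$ because it is lightlike. Hence $(0,0,1)\in\cH$ on $U$. All elements of $\cH_{|U}$ are orthogonal to $(0,0,1)$ and so have first component zero. This is (\ref{nf}), with $L$ the kernel of the surjective bundle map $\beta:\cH_{|U}\to U\times\R$. It has rank $k-1$ and is totally lightlike by (\ref{met}).
\end{proof}

It remains to translate (\ref{nf}) into a statement about the metric.

\begin{thm}[\cite{li1}, Proposition 3.2]\label{main}
Let $(M,c)$ be a conformal manifold of any signature and dimension $n\geq3$, and let $\cH\subset\cT(M)$ be a totally lightlike, parallel subbundle of rank $k\geq1$. Then each point of the open and dense set $\wM$ has a neighborhood $U$ carrying a metric $g\in c_{|U}$ and a totally lightlike distribution $L$ of rank $k-1$ which satisfy (\ref{walker}).

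Conversely, let $U\subset M$ be open, and let $g\in c_{|U}$ and a totally lightlike distribution $L\subset TU$ of rank $k-1$ satisfy (\ref{walker}). Then $scal^g=0$, and (\ref{nf}) defines a totally lightlike, parallel subbundle of $\cT(U)$ of rank $k$.
\end{thm}

\begin{proof}
For any $g\in c_{|U}$ and any totally lightlike $L$ of rank $k-1$, the bundle (\ref{nf}) is totally lightlike of rank $k$. In view of Proposition \ref{normal}, it suffices to show that it is parallel exactly when (\ref{walker}) holds, and that $scal^g=0$ in this case. This is the usual computation (cf.\ \cite{ln,li1}). For $Y\in\Gamma(L)$ we have
\[ \nabla^{nc}_X\begin{pmatrix}0\\0\\1\end{pmatrix}=\begin{pmatrix}0\\-K^g(X)\\0\end{pmatrix},\qquad
\nabla^{nc}_X\begin{pmatrix}0\\Y\\0\end{pmatrix}=\begin{pmatrix}K^g(X,Y)\\ \nabla^g_XY\\ -g(X,Y)\end{pmatrix}, \]
and $K^g(X)\in L$ implies $K^g(X,Y)=0$. So (\ref{nf}) is parallel if and only if $L$ is parallel and $K^g(TU)\subset L$.

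A $g$-symmetric endomorphism $A$ with image in $L$ satisfies $g(A^2X,Z)=g(AX,AZ)=0$, so it is nilpotent and has trace zero. The traces of $Ric^g$ and $K^g$ are $scal^g$ and $-\frac{scal^g}{2(n-1)}$. Hence each of the conditions $K^g(TU)\subset L$ and $Ric^g(TU)\subset L$ forces $scal^g=0$ and $Ric^g=-(n-2)K^g$, and thereby implies the other.
\end{proof}

\begin{remark}
The form (\ref{nf}) cannot hold at a point outside $\wM$, so the set $\wM$ in Proposition \ref{normal} is the largest possible. Moreover, $L$ consists of the middle components of the elements of $\cH$ with $\beta=0$. By (\ref{tra}) this description does not depend on the metric. Thus $L$ is a conformally invariant distribution on all of $\wM$. Both $L$ and $L^\perp$ are integrable, being locally parallel for a torsion-free connection. This recovers the additional assertions of \cite[Theorem 1]{li2}.
\end{remark}

\begin{remark}
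The forms $\theta_h$ have a simple meaning. The map $(y,t)\mapsto e^{2t}g_y$ identifies $M\times\R$ with the cone of metrics in $c$, and the graph of $\sigma$ with the metric $e^{2\sigma}g$. By (\ref{tra}), $\theta_h$ pulls back to zero on this graph exactly when the middle component of $h$ for $e^{2\sigma}g$ vanishes. Furthermore, $\theta_h(X+a\partial_t)=e^t\langle h,(a,X,0)\rangle$. So the kernel of our Pfaffian system is the part of $\cH^\perp$ tangent to the cone, which for $k=2$ is the distribution considered in \cite{lng}.
\end{remark}

We turn to twistor spinors, in the setting of Subsection \ref{spin}.

\begin{Proposition}[cf.\ \cite{li1}, Proposition 3.3]\label{par}
Let $\psi\neq0$ be a parallel spin tractor with twistor spinor $\ph$. If $\cH_\psi\neq0$, then $\ph$ is conformally equivalent to a parallel spinor near each point of the open and dense set $\wM$ defined by $\cH_\psi$. Conversely, if $\ph$ is conformally equivalent to a parallel spinor near a point $x$, then $\cH_\psi\neq0$ and $x\in\wM$.
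\end{Proposition}

\begin{proof}
Write $\psi=(\ph,\chi)$ for some metric in the conformal class on an open set $U$. By (\ref{cl}) we have $(0,0,1)\cdot\psi=(2\chi,0)$. So $(0,0,1)\in\cH_\psi$ on $U$ if and only if $\chi=0$ on $U$, and by (\ref{tw}) this holds if and only if $\ph$ is parallel on $U$. Both claims now follow from Proposition \ref{normal} and the definition of $\wM$.
\end{proof}

\section{Twistor spinors with zeroes}\label{s4}

We stay in the setting of Subsection \ref{spin} and fix $g\in c$. The zero set $Z_\ph$ of a twistor spinor was described in \cite{bfkg} for Riemannian and in \cite{ns} for Lorentzian metrics. For arbitrary signature, \cite{li1} transfers the problem to the homogeneous model by the curved orbit decomposition of \cite{cgh} and solves it there. We replace this by a look at the differential of $\ph$ at a zero. Step 2 below is due to Leitner \cite[Lemma 3.4.1]{lei} and is also used in \cite{li1}. We include its short proof.

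\begin{thm}[\cite{li1}, Section 4]\label{zero}
Let $\ph\not\equiv0$ be a twistor spinor with $Z_\ph\neq\emptyset$. For $x\in Z_\ph$ put $N_x:=\{X\in T_xM\mid X\cdot D^g\ph(x)=0\}$. Then $r:=\dim N_x$ does not depend on $x$, and $Z_\ph$ is an embedded, totally lightlike and totally geodesic submanifold of dimension $r$. For suitable neighborhoods $U$ of $x$ in $M$ and $V$ of $0$ in $T_xM$,
\begin{align}
Z_\ph\cap U=\exp_x(N_x\cap V). \label{zs}
\end{align}
Moreover, $\ph$ is locally conformally equivalent to a parallel spinor on an open and dense subset of $M$ which does not meet $Z_\ph$.
\end{thm}

\begin{proof}
Let $\psi=(\ph,\chi)$ be the associated parallel spin tractor and let $x\in Z_\ph$.

\medskip\noindent\textit{Step 1: The kernel at a zero.}\\
Since $\psi(x)\neq0$, we have $\chi(x)\neq0$, and (\ref{cl}) gives
\[ (\cH_\psi)_x=\{(\alpha,Y,0)\mid\alpha\in\R,\ Y\in N_x\}. \]
Hence $N_x$ is totally lightlike of dimension $\operatorname{rk}\cH_\psi-1$, which does not depend on $x$. We also see that $\cH_\psi\neq0$ and $x\notin\wM$, so the last assertion follows from Proposition \ref{par}.

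\medskip\noindent\textit{Step 2: Geodesics.}\\
Let $\gamma$ be a geodesic with $\gamma(0)=x$ and $\gamma'(0)\in N_x$. By (\ref{tw}), the covariant derivatives of $\ph$ along $\gamma$ are
\[ \ph'=\gamma'\cdot\chi,\qquad \ph''=-\tfrac12\,\gamma'\cdot K^g(\gamma')\cdot\ph. \]
The second equation is a homogeneous linear differential equation for $\ph$, and both $\ph$ and $\ph'$ vanish at $0$. So $\gamma$ runs in $Z_\ph$.

\medskip\noindent\textit{Step 3: There are no other zeroes near $x$.}\\
Choose a Euclidean inner product on $T_xM$. Let $\pi:T_xM\to N_x$ be the orthogonal projection, and let $V$ be a ball about $0$ on which $\exp_x$ is a diffeomorphism onto its image. Using a local trivialization of $S^g$, we view $F:=\ph\circ\exp_x$ as a map $V\to S^g_x$. As $\ph(x)=0$, equation (\ref{tw}) gives $dF_0(X)=X\cdot\chi(x)$, so $\ker dF_0=N_x$. Thus $(\pi,F)$ is an immersion at $0$, and it is injective once the ball $V$ is small enough.

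By Step 2, $F$ vanishes on $N_x\cap V$. Conversely, if $F(v)=0$, then $v$ and $\pi(v)\in N_x\cap V$ have the same image under $(\pi,F)$, so $v=\pi(v)\in N_x$. This proves (\ref{zs}) with $U=\exp_x(V)$. Consequently $Z_\ph$ is an embedded submanifold with $T_xZ_\ph=N_x$. It is totally lightlike by Step 1 and totally geodesic by Step 2.
\end{proof}

\end{document}
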